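\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\renewcommand{\theLemma}{S\arabic{Lemma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Tb}{\overline{\mathbf{T}}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\uu}{\mathbf{u}}

\title{\bf Finite-Sample Multivariate Sensitivity Analysis Under Confounding Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a matched study with several outcomes, unmeasured confounding may act on each outcome with a different strength. Frazier, Heng and Zhou (2026) proved that standard multivariate sensitivity analyses control the Type I error in this setting asymptotically, provided the outcomes are independent given the confounders. We remove both restrictions for one-sided testing. With independent outcomes, we determine exactly when their bounding variable gives the worst-case $p$-value of every monotone test at every sample size. For a common confounder, the answer is a single inequality in the sensitivity parameters. For linear statistics, the bounding variable is always correct up to the sharp factor $1+1/\Lambda$, where $\Lambda$ is the treatment-related parameter. For the minimax and chi-bar statistics, an asymptotically negligible correction gives finite-sample validity whenever $\Lambda>1$. With arbitrarily dependent outcomes, the existing chi-bar test can exceed its level. We give a replacement that is valid at every sample size and keeps its local asymptotic power. We also find the optimal design sensitivity boundary of a linear statistic in this larger model.
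\end{abstract}

\section{Introduction}

Matching balances measured covariates, but a causal conclusion from a matched study can still be an artifact of unmeasured ones. A sensitivity analysis reports the largest $p$-value compatible with a stated amount of unmeasured confounding (Rosenbaum, 2002). For matched pairs with one outcome, this worst-case $p$-value is known exactly. It remains exact when the confounder's associations with treatment and outcome are bounded separately, by $\Lambda$ and $\Delta$ (Rosenbaum and Silber, 2009).

With $K$ outcomes, evidence can be combined by the minimax method (Fogarty and Small, 2016), Scheff\'e projections (Rosenbaum, 2016), the chi-bar method (Cohen, Olson and Fogarty, 2020), or sample splitting (Bekerman et al., 2026). These methods were developed for a model that restricts only treatment assignment. Frazier, Heng and Zhou (2026), henceforth FHZ, introduced \emph{confounding heterogeneity}, in which outcome $k$ has its own parameter $\Delta_k$ and possibly its own confounder. Their Theorem 2 shows that the first three methods have asymptotic level $\alpha$ in these frameworks. Their Theorem 3 and Lemma 1 approximate the worst-case $p$-value of a linear statistic by the tail of a bounding variable, with additive error $o(1)$. These results require a Lyapunov condition, a limiting covariance matrix, and independence of the outcomes given the confounders. We ask: \emph{can the Type I error be controlled at every sample size, and without independent outcomes, at no asymptotic cost in power?} We make four contributions.

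First, we characterize when the bounding variable is exactly least favorable (Theorem~\ref{thm:exact}). For a common confounder, this happens if and only if
\begin{equation}\label{eq:threshold}
2^K\Big(\Lambda+\prod_{k=1}^K\Delta_k\Big)\le(1+\Lambda)\prod_{k=1}^K(1+\Delta_k).
\end{equation}
The proof rests on a criterion for stochastic order between two mixtures of product measures. The closest result we know is due to Liggett and Steif (2006). They show that whether an exchangeable FKG law dominates an i.i.d.\ law is decided by the probability of the lowest configuration. In our problem the laws need not be exchangeable, and both are mixtures.

Second, we treat the remaining parameter values. For a linear statistic, the worst-case $p$-value is at most $1+1/\Lambda$ times the tail of the bounding variable, and this constant is sharp (Theorem~\ref{thm:factor}). For any monotone statistic, a small perturbation gives a valid test (Theorem~\ref{thm:shift}). These results hold for any numbers of pairs and outcomes, with no regularity conditions.

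Third, we drop the independence of the outcomes. A Bonferroni correction of single-outcome analyses is still valid, but it does not pool evidence across outcomes. Theorem~\ref{thm:dep} gives a finite-sample test that retains the local asymptotic power of the chi-bar test of FHZ.

Fourth, we find the optimal design sensitivity boundary of a linear statistic under arbitrary dependence (Theorem~\ref{thm:design}). Although the null model is larger, the consistency region contains the one in Theorem 4 of FHZ, and the inclusion can be strict.

Section 2 fixes notation. Section 3 treats independent outcomes. Sections 4 and 5 study validity and design sensitivity with dependent outcomes, and Section 6 discusses limitations. The proofs are in the supplementary materials.

\section{Notation and Background}

\subsection{Confounding Heterogeneity in Matched Pairs}

In pair $i=1,\dots,I$, let $V_i\in\{-1,1\}$ be the difference between the two treatment indicators, and let $Y_i\in\R^K$ be the difference between the two outcome vectors. Then $D_i=V_iY_i$ is the treated-minus-control difference. We test the hypothesis $\mathbf H_0$ of no effect on any outcome, under which $Y_i$ is the difference in potential outcomes under control. All null probabilities are conditional on the confounders and on the matching.

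Let $w_{ik}=u_{i1k}-u_{i2k}\in[-1,1]$ be the within-pair difference in the $k$th unmeasured confounder. The \emph{Type-I framework} of FHZ has finite parameters $\lambda_k,\delta_k\ge0$ and requires
\begin{align}
P(V_i=1)&=\exp\Big(\sum_k\lambda_kw_{ik}\Big)P(V_i=-1),\label{eq:treat}\\
P(Y_{ik}\ge y)&=\exp(\delta_kw_{ik})P(Y_{ik}\le-y),\qquad y>0.\label{eq:out}
\end{align}
The \emph{Type-II framework} has a common confounder, so $w_{i1}=\dots=w_{iK}$. The \emph{amplification framework} has, in addition, $\delta_1=\dots=\delta_K$. Throughout, write
\[
\lambda=\sum_k\lambda_k,\quad \Lambda=e^{\lambda},\quad \Delta_k=e^{\delta_k},\quad
p=\frac{\Lambda}{1+\Lambda},\quad \ell=2p-1,\quad b_k=\frac{\Delta_k-1}{\Delta_k+1},\quad\theta_k=\ell b_k.
\]
Assumptions S2 and S3 of FHZ impose the following two conditions.

\begin{Assumption}\label{as:basic}
The pairs $(V_i,Y_i)$ are independent across $i$, and $V_i$ is independent of $Y_i$.
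\end{Assumption}
\begin{Assumption}\label{as:indep}
For each $i$, the variables $Y_{i1},\dots,Y_{iK}$ are mutually independent.
\end{Assumption}

\subsection{Test Statistics and the Bounding Variable}

Let $\T=(T_1,\dots,T_K)^T$, where $T_k=\sum_iq_{ik}\xi_{ik}$, $\xi_{ik}=V_iB_{ik}$ and $B_{ik}=\operatorname{sign}(Y_{ik})$. The scores $q_{ik}\ge0$ are functions of the magnitudes $|Y_{jk}|$. If $Y_{ik}=0$, then $q_{ik}=0$, and we let $B_{ik}$ be an auxiliary independent sign with the mean given below.

Under Assumptions~\ref{as:basic} and~\ref{as:indep}, and given all magnitudes, the signs $V_i$ and $B_{ik}$ are independent. Their means are $\tanh(\sum_k\lambda_kw_{ik}/2)$ and $\tanh(\delta_kw_{ik}/2)$. Denote this conditional law by $P_{\uu}$, and the mean and covariance of $\T$ by $\mu_{\uu}$ and $\Sigma_{\uu}$. Let $\pi_m$ be the product law on $\{-1,1\}^K$ with mean vector $m$. In a pair with confounder differences $w$, the vector $\xi=(\xi_{ik})_k$ has law
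\begin{equation}\label{eq:mix}
P_w=p_w\pi_{m(w)}+(1-p_w)\pi_{-m(w)},\qquad 1-p\le p_w\le p,\quad |m_k(w)|\le b_k.
\end{equation}
When every $w_k=1$, this law is $\Pb=p\pi_b+(1-p)\pi_{-b}$. The \emph{bounding variable} $\Tb$ is distributed as $\T$ when every pair has law $\Pb$. Its mean and covariance are $\overline\mu$ and $\overline\Sigma$.

A \emph{monotone statistic} is $G(\T)$, where $G$ is measurable, is nondecreasing in each coordinate, and may depend on the magnitudes. Let $\mathcal K=\{e_1,\dots,e_K\}$ for the minimax method and $\mathcal K=\R_+^K\setminus\{0\}$ for the chi-bar method. For positive definite $\Omega$, put
\[
G_\Omega(t)=\max_{\kappa\in\mathcal K}\frac{\kappa^Tt}{\sqrt{\kappa^T\Omega\kappa}}.
\]
Fix $0<\alpha<1/2$. Let $c_\alpha(\Omega)>0$ be the $(1-\alpha)$-quantile of $G_\Omega(Z)$ for $Z\sim N(0,\Omega)$. Since $G_\Omega$ is positively homogeneous, the distribution function of $G_\Omega(Z)$ is continuous and strictly increasing on $(0,\infty)$. Hence $c_\alpha(\Omega)$ is continuous in $(\alpha,\Omega)$. It is also unchanged when $\Omega$ is multiplied by a positive constant.

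FHZ use the monotone statistic $\min_{\uu}G_{\Sigma_{\uu}}(\T-\mu_{\uu})$. Their critical value is a Bonferroni bound or a supremum over $\uu$, so it is at least $c_\alpha(\overline\Sigma)$. Consequently,
\begin{equation}\label{eq:fhz}
\text{the test of FHZ rejects only if}\quad G_{\overline\Sigma}(\T-\overline\mu)\ge c_\alpha(\overline\Sigma).
\end{equation}

\section{Finite-Sample Validity of Multivariate Sensitivity Analysis with Independent Outcomes}

In this section, $\mathbf H_0$, models \eqref{eq:treat}--\eqref{eq:out}, and Assumptions~\ref{as:basic} and~\ref{as:indep} hold.

\subsection{Exactness of the Bounding Variable}

For $S\subseteq\{1,\dots,K\}$, write $\xi_S=-1$ when $\xi_k=-1$ for all $k\in S$.

\begin{Theorem}[Exact Worst-Case $p$-Values]\label{thm:exact}
Fix a framework and its sensitivity parameters. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $I$, all scores, every monotone statistic $G$, and every $x$,
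\[
\max_{\uu}P_{\uu}\{G(\T)\ge x\}=P\{G(\Tb)\ge x\}.
\]
\item[(ii)] This identity holds for $I=1$ and $G(t)=\sum_kt_k$, for all scores and every $x$.
\item[(iii)] $P_w(\xi_S=-1)\ge\Pb(\xi_S=-1)$ for every $S$ and every $w$ allowed by the framework.
\end{enumerate}
In the Type-II and amplification frameworks, these statements hold if and only if \eqref{eq:threshold} holds. In the Type-I framework with all $\Delta_k>1$, they hold for every decomposition $\lambda=\sum_k\lambda_k$ if and only if
\begin{equation}\label{eq:threshold1}
\Lambda\ge\frac{\prod_k\Delta_k}{\min_k\Delta_k}.
\end{equation}
\end{Theorem}

Condition \eqref{eq:threshold} says that the strongest confounder makes the event ``all $K$ differences are negative'' no more likely than $2^{-K}$, its probability without confounding. This one event decides exactness for all monotone tests. When the condition holds, such tests can be calibrated by simulating $\Tb$, with no search for a worst-case null distribution.

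The condition always holds if $\Lambda\ge2^K-1$, so $K=1$ recovers the result of Rosenbaum and Silber (2009). For $K=2$ it reads $\ell(b_1+b_2)\ge b_1b_2$. All nine amplification and heterogeneity configurations in the periodontal application of FHZ (their Table 3) satisfy it. Eight have $\Lambda\ge3$. The ninth has $\ell\approx0.49$ and $b_1b_2/(b_1+b_2)\approx0.39$.

\subsection{Validity Across Sensitivity Parameter Values}

When exactness fails, the bounding variable can understate the worst-case $p$-value. For linear statistics, the next theorem gives the largest possible understatement.

\begin{Theorem}[Sharp Multiplicative Bound]\label{thm:factor}
In each framework, for all sensitivity parameters, all $I$ and $K$, all scores, all $\kappa\in\R_+^K$, and all $x$,
\[
P(\kappa^T\Tb\ge x)\le\max_{\uu}P_{\uu}(\kappa^T\T\ge x)\le\Big(1+\frac1\Lambda\Big)P(\kappa^T\Tb\ge x).
\]
For every $\Lambda\ge1$, no smaller constant depending only on $\Lambda$ is valid. This remains so in the amplification framework and for arbitrarily small tail probabilities.
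\end{Theorem}

Multiplying the tail of the bounding variable by $1+1/\Lambda$ therefore always gives a valid $p$-value. The theorem also shows that the Bahadur--Rosenbaum slope in Theorem 5 of FHZ, which is computed for the bounding variable, is the slope of the true worst-case $p$-value. An additive $o(1)$ approximation does not imply this.

We next treat nonlinear statistics. Let $q_k^*=\max_iq_{ik}$, and discard any outcome with $q_k^*=0$. We take $\Lambda>1$, since the ordinary randomization test is exact when $\Lambda=1$.

\begin{Theorem}[Type I Error Control for Monotone Statistics]\label{thm:shift}
Let $\Lambda>1$ and $K\ge2$. In each framework, the following hold for every $I$, all scores, every monotone statistic $G$, and every $x$.
\begin{enumerate}
\item[(a)] Let $N_1,\dots,N_K$ be independent of each other and of the data, where $N_k$ has density $e^{-|z|/\sigma_k}/(2\sigma_k)$ and $\sigma_k=2(K-1)q_k^*/\lambda$. Then
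\[
\max_{\uu}P_{\uu}\{G(\T+N)\ge x\}=P\{G(\Tb+N)\ge x\}.
\]
\item[(b)] Let $0<\beta<1$ and $s_k=2q_k^*\log(K/\beta)/\lambda$. Then
\[
\max_{\uu}P_{\uu}\{G(\T)\ge x\}\le P\{G(\Tb+s)\ge x\}+\beta.
\]
\end{enumerate}
\end{Theorem}

Part (a) restores exactness by means of the Laplace perturbation of Dwork et al.\ (2006). Part (b) needs no randomization. For fixed $K$, $\Lambda$ and $\beta$, both corrections are of the order of one pair's score.

\begin{Corollary}[No Asymptotic Loss]\label{cor:noloss}
In Theorem~\ref{thm:shift}(b), take $G(t)=G_{\overline\Sigma}(t-\overline\mu)$ and $\beta=\min\{\alpha/2,\max_kq_k^*/\sqrt I\}$. Let $c_I$ be the $(1-\alpha+\beta)$-quantile of $G(\Tb+s)$. The test that rejects when $G(\T)>c_I$ has level $\alpha$ for every $I$. If $K$ and the sensitivity parameters are fixed, $\overline\Sigma/I$ has a positive definite limit, and $\max_kq_k^*=o(\sqrt I)$, then $c_I-c_\alpha(\overline\Sigma)\to0$.
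\end{Corollary}

By \eqref{eq:fhz}, this finite-sample test rejects whenever the corresponding test of FHZ does, up to an $o(1)$ change in the cutoff.

\section{Statistical Validity with Dependent Outcomes}

\subsection{The Role of the Independence Assumption}

Assumption~\ref{as:indep} requires the confounders to explain all association among the outcomes. Theorem 2 of FHZ is false without it. To see this, let $\Lambda=\Delta_k=1$, use sign scores, and let $Y_{i1}=\dots=Y_{iK}$ be continuous and symmetric. The covariance formula of FHZ is $I$ times the identity matrix. The positive part of their chi-bar statistic converges to $\sqrt K\max(Z_1,0)$, while their squared critical value is the $(1-\alpha)$-quantile of $\sum_k\max(Z_k,0)^2$. Here the $Z_k$ are independent standard normal variables. That quantile is $K/2+O(\sqrt K)$. As $K$ grows, the limiting size therefore tends to $1-\Phi(1/\sqrt2)\approx0.24$, however small $\alpha$ is.

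We now work in the following null model, which leaves the dependence among outcomes unrestricted. Let $\mathcal M$ be the set of laws of $(D_1,\dots,D_I)$ such that $D_i=V_iY_i$, Assumption~\ref{as:basic} holds, $|\E V_i|\le\ell$, and
\[
|\E g(Y_{ik})|\le b_k\E|g(Y_{ik})|\quad\text{for all bounded odd $g$.}
\]
The last condition says that, given $|Y_{ik}|>0$ and its value, the odds of a positive sign lie between $1/\Delta_k$ and $\Delta_k$. It follows from \eqref{eq:out}, so $\mathcal M$ contains all three frameworks, with or without Assumption~\ref{as:indep}. We no longer condition on the magnitudes, because the magnitude of one outcome may reveal the sign of another.

For odd $g$ we have $g(V_iY_{ik})=V_ig(Y_{ik})$. Thus, under $\mathcal M$, all bounded odd functions $g:\R\to\R$ and $g_0:\R^K\to\R$ satisfy
\begin{equation}\label{eq:mean}
\E\{g(D_{ik})-\theta_k|g(D_{ik})|\}\le0,\qquad \E\{g_0(D_i)-\ell|g_0(D_i)|\}\le0.
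\end{equation}

\subsection{A Finite-Sample Test}

Fix odd functions $\psi_k$ that are nonnegative on $(0,\infty)$, and use the scores $q_{ik}=|\psi_k(D_{ik})|$. Examples are the permutation $t$-test, the sign test, and $M$-tests with a fixed scale. Put
\[
X_{ik}=\psi_k(D_{ik})-\theta_k|\psi_k(D_{ik})|,\qquad\text{so that}\qquad\sum_iX_i=\T-\overline\mu.
\]
This centering is that of the studentized analysis of Fogarty (2020). We bet on the $X_i$ so that our capital tracks a Gaussian rejection probability. The hedging idea goes back to Shafer and Vovk (2001). For a bounded scalar mean, finite-sample procedures with Gaussian efficiency were given by Romano and Wolf (2000) and, by betting, by Martinez-Taboada and Ramdas (2026).

For $I\le2$, never reject. Otherwise, set $n=I-\lceil\sqrt I\,\rceil$, $\epsilon=I^{-1/10}$ and $\tau=I^{1/3}$. Let $\widetilde X_i$ be $X_i$ computed with each $\psi_k$ clipped to $[-\tau,\tau]$. The last $I-n$ pairs form a pilot sample, from which we compute
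\[
\widehat\Omega=\frac1{I-n}\sum_{i>n}\widetilde X_i\widetilde X_i^T+\frac1I\mathrm{Id},\qquad
\widehat c=\sqrt{1+\epsilon}\;c_{\alpha(1-\epsilon)^2}(\widehat\Omega).
\]
With $\widehat\Omega$ held fixed and $Z\sim N(0,\widehat\Omega)$, define
\[
v(y,t)=P\{G_{\widehat\Omega}(y+\sqrt tZ)>\widehat c\},\qquad
U_j=\frac1{\sqrt n}\sum_{i\le j}\widetilde X_i,\qquad t_j=1+\epsilon-\frac jn.
\]
Start from $W_0=\alpha(1-\epsilon)$. For $j=1,\dots,n$, set
\[
H_j=n^{-1/2}\nabla_yv(U_{j-1},t_j),\qquad
W_j=W_{j-1}+H_j^T\widetilde X_j\,\mathbb I\{2\tau\|H_j\|_1\le W_{j-1}\}.
\]
The \emph{hedged test} rejects $\mathbf H_0$ if $W_n\ge1-\epsilon$.

\begin{Theorem}[Type I Error Control Under Arbitrary Dependence]\label{thm:dep}
\leavevmode
\begin{enumerate}
\item[(a)] For all $I$ and $K$, all sensitivity parameters, and every law in $\mathcal M$, the hedged test rejects with probability at most $\alpha$.
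\item[(b)] Fix $K$ and the sensitivity parameters. Let $D_1,\dots,D_I$ be i.i.d.\ from $F_I$, where $\sup_{I,k}\E\psi_k(D_{1k})^4<\infty$ and $\E X_1X_1^T$ tends to a positive definite $\Omega$. If $\sqrt I\,\E X_1$ converges in $\R^K$, then with probability tending to one the hedged test rejects exactly when
\[
G_\Omega\{I^{-1/2}(\T-\overline\mu)\}>c_\alpha(\Omega).
\]
If $\sqrt I\,\kappa^T\E X_1\to\infty$ for some $\kappa\in\mathcal K$, its power tends to one.
\item[(c)] Let $F_0$ be the law of $D_1$ in a model satisfying \eqref{eq:treat}, \eqref{eq:out} and Assumptions~\ref{as:basic} and~\ref{as:indep}, with $w_{1k}=1$ and $0<\E\psi_k(D_{1k})^4<\infty$ for all $k$. Under i.i.d.\ sampling from $F_0$, and under every contiguous sequence of alternatives, the probability that the test of FHZ with the same $\mathcal K$ rejects while the hedged test does not tends to zero.
\end{enumerate}
\end{Theorem}

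Part (a) requires no moment or covariance condition. It remains true if the $\psi_k$ are arbitrary odd functions chosen from the pilot sample. In particular, choosing their signs from the pilot sample gives a valid two-sided analysis.

\section{Design Sensitivity with Dependent Outcomes}

We now ask for which sensitivity parameters a fixed alternative can be detected (Rosenbaum, 2004). Fix $\kappa\in\R_+^K$ and write $\psi(d)=\sum_k\kappa_k\psi_k(d_k)$. Let the $D_i$ be i.i.d.\ copies of $D\sim F$, with each $\psi_k(D_k)$ integrable. Following FHZ, put
\[
\mu_{F,\kappa}=\E_F\psi(D),\qquad\eta_\kappa=\E_F|\psi(D)|,\qquad\phi_{\kappa k}=\kappa_k\E_F|\psi_k(D_k)|.
\]
Their consistency region is $\sum_k\theta_k\phi_{\kappa k}<\mu_{F,\kappa}$.

A \emph{threshold test} rejects when $\kappa^T\T>c_I(D_1,\dots,D_I)$, where $c_I$ does not change when any $D_i$ is replaced by $-D_i$. This class includes the fixed-$\kappa$ tests of FHZ and those of the classic framework. Define
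\[
\mu_F^*(\psi)=\inf_{g_1,\dots,g_K}\Big\{\ell\,\E_F\Big|\psi(D)-\sum_kg_k(D_k)\Big|+\sum_k\theta_k\E_F|g_k(D_k)|\Big\},
\]
where the infimum is over odd functions with $g_k(D_k)$ integrable.

\begin{Theorem}[Optimal Design Sensitivity Boundary]\label{thm:design}
There is a threshold test, not depending on $F$, that has level $\alpha$ over $\mathcal M$ for every $I$ and has power tending to one whenever $\mu_F^*(\psi)<\mu_{F,\kappa}$. If $\mu_F^*(\psi)>\mu_{F,\kappa}$, every sequence of threshold tests with level $\alpha$ over $\mathcal M$ has power at most $\alpha+o(1)$.
\end{Theorem}

The choices $g_k=\kappa_k\psi_k$ and $g_k=0$ give
\[
\mu_F^*(\psi)\le\min\Big\{\sum_k\theta_k\phi_{\kappa k},\ \ell\eta_\kappa\Big\}.
\]
The consistency region therefore contains that of FHZ. It also contains every $\Lambda$ below the classic design sensitivity, whatever the values of $\Delta_k$. For example, take Case 1 of Table 2 in FHZ, with uncorrelated outcomes and $\kappa=(0.5,0.5)$. Their test is consistent for all $\Delta_k$ up to $\Lambda\approx1.87$. The test in Theorem~\ref{thm:design} is consistent for all $\Delta_k$ up to $\Lambda\approx2.43$.

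\section{Conclusion and Discussion}

One-sided sensitivity analysis under confounding heterogeneity requires neither a large sample nor independent outcomes. With independent outcomes, the bounding variable is exact in the region described by Theorem~\ref{thm:exact} and can be corrected outside it. With dependent outcomes, finite-sample validity is compatible with the local power of the existing tests.

Some limitations remain. The two-sided Scheff\'e statistic is not monotone, so our exactness results and power comparisons do not cover it. Sections 4 and 5 use fixed score functions, whereas Section 3 allows arbitrary scores, including ranks. The converse in Theorem~\ref{thm:design} concerns $\mathcal M$, not the smaller model with independent outcomes. Finally, the hedged test depends on a prespecified ordering of the pairs. Its tuning constants were chosen for the proof, and we have not studied its small-sample power.

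\appendix
\bigskip
\begin{center}{\Large\bf Supplementary Materials}\end{center}

\section{Supplementary Lemmas}

\subsection{Stochastic Order Between Mixtures of Product Laws}

Extend each function $f$ on $\{-1,1\}^K$ multilinearly by $f(m)=\int f\,d\pi_m$. If $f$ is nondecreasing, so is its extension. The derivative $\partial_kf$ does not depend on the $k$th coordinate. Write $\mathcal B=\prod_k[-b_k,b_k]$ and $Qf=\int f\,dQ$.

\begin{Lemma}[Lower Orthant Criterion]\label{lem:orthant}
Let $Q=\int\pi_m\,d\rho(m)$ for a probability measure $\rho$ on $\mathcal B$. If $Q(\xi_S=-1)\ge\Pb(\xi_S=-1)$ for every $S$, then $Qf\le\Pb f$ for every nondecreasing $f$.
\end{Lemma}

\begin{proof}
We first order the coordinates greedily, according to $f$. After coordinates $1,\dots,k-1$ have been chosen, give the label $k$ to a remaining coordinate that maximizes
\[
M_k=f(-b_1,\dots,-b_{k-1},1,b_{k+1},\dots,b_K).
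\]
Maximality and then monotonicity give, for $k<K$,
\begin{equation}\label{eq:greedy}
M_k\ge f(-b_1,\dots,-b_{k-1},b_k,1,b_{k+2},\dots,b_K)\ge M_{k+1}.
\end{equation}

Let $L=\Pb-Q$ and $\nu_k=-L(\xi_1=\dots=\xi_k=-1)$. Then $\nu_0=0$, and $\nu_k\ge0$ by hypothesis. By multilinearity,
\[
f(\xi)-f(b)=\sum_k(\xi_k-b_k)\,\partial_kf(\xi_{<k},b_{>k}).
\]
Since $L$ has total mass zero, integration gives
\begin{equation}\label{eq:tele}
Lf=\sum_k\ \sum_{z\in\{-1,1\}^{k-1}}\partial_kf(z,b_{>k})\,h_k(z),
\end{equation}
where
\[
h_k(z)=\int(\xi_k-b_k)\mathbb I\{\xi_{<k}=z\}\,dL
=-2(1-p)b_k\pi_{-b}(z)+\int(b_k-m_k)\pi_m(z)\,d\rho(m).
\]
Here $\pi_m(z)$ is the marginal probability of the first $k-1$ coordinates.

For $m\in\mathcal B$, the ratio $\pi_m(z)/\pi_{-b}(z)=\prod_{j<k}(1+m_jz_j)/(1-b_jz_j)$ is nondecreasing in $z$, and $b_k-m_k\ge0$. Hence $h_k(z)/\pi_{-b}(z)$ is smallest at $z=(-1,\dots,-1)$. At that point, the first expression for $h_k$ equals $2\nu_k-(1-b_k)\nu_{k-1}$. Put $r_k=\prod_{j\le k}\{(1+b_j)/2\}$ and $J_k=\partial_kf(-b_{<k},b_{>k})$. Since $\partial_kf\ge0$, equation \eqref{eq:tele} yields
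\[
Lf\ge\sum_{k=1}^K\frac{J_k}{r_{k-1}}\{2\nu_k-(1-b_k)\nu_{k-1}\}.
\]
The coefficient of $\nu_K$ on the right is nonnegative. For $1\le k<K$, the coefficient of $\nu_k$ is $\{(1+b_k)J_k-(1-b_{k+1})J_{k+1}\}/r_k$. By multilinearity,
\[
(1+b_k)J_k=M_k-f(-b_{\le k},b_{>k}),\qquad
(1-b_{k+1})J_{k+1}=M_{k+1}-f(-b_{\le k},b_{>k}).
\]
The coefficient is therefore $(M_k-M_{k+1})/r_k$, which is nonnegative by \eqref{eq:greedy}. Thus $Lf\ge0$.
\end{proof}

\begin{Lemma}[Derivative Criterion]\label{lem:deriv}
If $\Lambda\,\partial_kf(m)\ge\partial_kf(-m)$ for all $k$ and all $m\in\mathcal B$, then $P_wf\le\Pb f$ for every law of the form \eqref{eq:mix}.
\end{Lemma}

\begin{proof}
The function $m\mapsto pf(m)+(1-p)f(-m)$ is nondecreasing on $\mathcal B$, so it is at most $\Pb f$ there. Since $1-p\le p_w\le p$, the number $P_wf$ is a convex combination of its values at $m(w)$ and $-m(w)$.
\end{proof}

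\subsection{Coupling and Contraction}

\begin{Lemma}[Coupling]\label{lem:couple}
Fix $\uu$. There are i.i.d.\ signs $\overline V_i$ with $P(\overline V_i=1)=p$, and an array $(R_{ik},A_{ik},\zeta_{ik})\in\{0,1\}\times\{-1,1\}^2$ independent of them, such that
\[
T_k=\sum_iq_{ik}\{R_{ik}A_{ik}\overline V_i+(1-R_{ik})\zeta_{ik}\},\qquad
\overline T_k=\sum_iq_{ik}\{R_{ik}\overline V_i+(1-R_{ik})\zeta_{ik}\}
\]
define vectors distributed as $\T$ under $P_{\uu}$ and as $\Tb$, respectively.
\end{Lemma}

\begin{proof}
Take the following mutually independent variables: the signs $\overline V_i$; signs $V_i'$ with mean $\E V_i/\ell$; signs $C_{ik}$ with mean $\E B_{ik}/b_k$; Bernoulli variables $R_{ik}$ with mean $b_k$; and fair signs $\zeta'_{ik}$. Interpret $0/0$ as $0$. Then $V_i=\overline V_iV_i'$ and $B_{ik}=R_{ik}C_{ik}+(1-R_{ik})\zeta'_{ik}$ have the joint law $P_{\uu}$. Set $A_{ik}=V_i'C_{ik}$ and $\zeta_{ik}=V_i\zeta'_{ik}$, which gives the first formula. The $\zeta_{ik}$ are i.i.d.\ fair signs, independent of $(\overline V,V',C,R)$. Given $\overline V$, the bracketed signs in the second formula are independent with means $b_k\overline V_i$. Each pair therefore has law $\Pb$, independently of the others.
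\end{proof}

For $p=1/2$, the next lemma is Kahane's contraction principle (Ledoux and Talagrand, 1991, Theorem 4.4), whose proof we follow. The first step is the known biased Erd\H{o}s--Ko--Rado inequality. We recall its proof by Katona's circle method; see Friedgut (2005).

\begin{Lemma}[Contraction for Biased Signs]\label{lem:contract}
If $|a_i|\le c_i$ for all $i$, then for every real $y$,
\[
P\Big(\sum_ia_i\overline V_i\ge y\Big)\le\frac1p\,P\Big(\sum_ic_i\overline V_i\ge y\Big).
\]
\end{Lemma}

\begin{proof}
We first show that $P(\sum_ic_i\overline V_i\ge0)\ge p$ for any nonnegative weights. Let $r=1-p\le1/2$. Place the weights independently and uniformly on a circle of circumference one. Call $t$ heavy if the arc $[t,t+r)$ carries more than half of the total weight. Each $t$ is heavy with probability $P(\sum_ic_i\overline V_i<0)$. Two heavy arcs must intersect. So if $t_0$ is heavy, all heavy points lie in $(t_0-r,t_0+r)$, and at most one of $t$ and $t+r$ is heavy. The heavy points thus have measure at most $r$, and Fubini's theorem proves the claim.

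Since $p\ge1/2$, replacing $a_i$ by $|a_i|$ increases $\sum_ia_i\overline V_i$ stochastically. Discard the terms with $c_i=0$, and order the rest so that $1\ge a_1/c_1\ge\dots\ge a_I/c_I\ge0$. By summation by parts, $\sum_ia_i\overline V_i$ is a convex combination of the partial sums $C_j=\sum_{i\le j}c_i\overline V_i$, $0\le j\le I$. It is therefore at most $\max_jC_j$. Condition on the first $j$ with $C_j\ge y$. By independence and the claim, $C_I-C_j\ge0$ with conditional probability at least $p$. Hence $P(C_I\ge y)\ge p\,P(\max_jC_j\ge y)$.
\end{proof}

\section{Proofs of Main Theoretical Results}

\subsection{Theorem~\ref{thm:exact}}

\begin{proof}
Clearly (i) implies (ii). For (ii)$\Rightarrow$(iii), take $q_{1k}=\mathbb I\{k\in S\}$ and $x=2-|S|$. The event $\sum_kT_k\ge x$ is then the complement of $\{\xi_S=-1\}$. For (iii)$\Rightarrow$(i), note that $\mathbb I\{G(\T)\ge x\}$ is nondecreasing in the sign vector of each pair. By \eqref{eq:mix} and Lemma~\ref{lem:orthant}, replacing the law of one pair by $\Pb$ cannot decrease its expectation. Replace the pairs one at a time. The resulting bound is attained when every $w_{ik}=1$.

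\emph{Type-II and amplification frameworks.} Here $w$ is a scalar. Put $a=\lambda/2$, $d_k=\delta_k/2$ and $C=|a-\sum_{k\in S}d_k|$. Then
\[
O_S(w):=2^{|S|}P_w(\xi_S=-1)=\frac{\cosh(wC)}{\cosh(wa)\prod_{k\in S}\cosh(wd_k)}.
\]
This function is even, and $O_S(0)=1$. Writing $[K]=\{1,\dots,K\}$, we have
\[
\Pb(\xi_{[K]}=-1)=\frac{\Lambda+\prod_k\Delta_k}{(1+\Lambda)\prod_k(1+\Delta_k)}.
\]
Thus \eqref{eq:threshold} is the inequality $O_{[K]}(1)\le O_{[K]}(0)$, which is necessary for (iii).

Conversely, assume \eqref{eq:threshold}. We have $O_S(1)=p\prod_{j\in S}(1-b_j)+(1-p)\prod_{j\in S}(1+b_j)$. For $k\notin S$,
\[
O_{S\cup\{k\}}(1)-O_S(1)=b_k\Big\{(1-p)\prod_{j\in S}(1+b_j)-p\prod_{j\in S}(1-b_j)\Big\}.
\]
The expression in braces is nondecreasing in $S$. Along a maximal chain from $\emptyset$ through $S$ to $[K]$, a positive increment is therefore never followed by a negative one. It follows that $O_S(1)\le\max\{1,O_{[K]}(1)\}=1$.

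Next, let $c$ run over the list consisting of $a$ and the $d_k$ with $k\in S$. For $w>0$,
\[
(\log O_S)'(w)=C\tanh(wC)-\sum_cc\tanh(wc).
\]
If some $c\ge C$, this derivative is nonpositive. Otherwise each ratio $\tanh(wc)/\tanh(wC)$ is nondecreasing in $w$, because $\partial_w\log\tanh(wc)=2c/\sinh(2wc)$ decreases in $c>0$. Dividing by $\tanh(wC)$ shows that the derivative can change sign only from positive to negative. In both cases, $O_S(w)\ge\min\{O_S(0),O_S(1)\}=O_S(1)$ for $0\le w\le1$. This is (iii).

To check the sufficient condition $\Lambda\ge2^K-1$ stated after the theorem, note that $O_{[K]}(1)$ is multilinear in $b\in[0,1]^K$. It equals $1$ at $b=0$ and is at most $(1-p)2^K$ at every other vertex.

\emph{Type-I framework.} Let $f=-\mathbb I\{\xi_S=-1\}$. For $k\notin S$ we have $\partial_kf=0$. For $k\in S$ and $m\in\mathcal B$, we have $\partial_kf(m)>0$ and
\[
\frac{\partial_kf(-m)}{\partial_kf(m)}=\prod_{j\in S\setminus\{k\}}\frac{1+m_j}{1-m_j}\le\prod_{j\ne k}\Delta_j.
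\]
So \eqref{eq:threshold1} implies (iii), by Lemma~\ref{lem:deriv}.

If \eqref{eq:threshold1} fails, then $K\ge2$ and $\Lambda<\prod_{j\ne k}\Delta_j$ for some $k$. Choose a decomposition with $\lambda_k=0$. Take $w_k=0$ and $w_j=1$ for $j\ne k$. Then $p_w=p$, and
\[
2^K(\Pb-P_w)(\xi_{[K]}=-1)=b_k\Big\{(1-p)\prod_{j\ne k}(1+b_j)-p\prod_{j\ne k}(1-b_j)\Big\}>0.
\]
Hence (iii) fails.
\end{proof}

\subsection{Theorem~\ref{thm:factor}}

\begin{proof}
The lower bound is the case $w_{ik}=1$. For the upper bound, use Lemma~\ref{lem:couple} and condition on $(R,A,\zeta)$. For a common constant $y_0$,
\[
\kappa^T\T=y_0+\sum_ia_i\overline V_i,\qquad \kappa^T\Tb=y_0+\sum_ic_i\overline V_i,
\]
where $a_i=\sum_k\kappa_kq_{ik}R_{ik}A_{ik}$ and $c_i=\sum_k\kappa_kq_{ik}R_{ik}\ge|a_i|$. Apply Lemma~\ref{lem:contract}, average, and note that $1/p=1+1/\Lambda$.

For sharpness, take $\Delta_k=\Delta$, $\kappa_k=1$, $q_{1k}=1$, and $q_{ik}=K$ for $i\ge2$. Let $x=(I-1)K^2-K+2$. The event $\kappa^T\T\ge x$ occurs exactly when pair 1 has a positive sign and all signs in the other pairs are positive. With $w=0$ in pair 1 and $w=1$ elsewhere,
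\[
\frac{P_{\uu}(\kappa^T\T\ge x)}{P(\kappa^T\Tb\ge x)}=\frac{1-2^{-K}}{1-\Pb(\xi_{[K]}=-1)}\longrightarrow\frac{1-2^{-K}}p\qquad(\Delta\to\infty).
\]
Now let $K\to\infty$. The ratio does not depend on $I$, and both probabilities tend to zero as $I\to\infty$.
\end{proof}

\subsection{Theorem~\ref{thm:shift} and Corollary~\ref{cor:noloss}}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
(a) Fix a pair $i$ and condition on the total contribution $t$ of the other pairs. Let $f(\xi)=P\{G(t+\sum_jq_{ij}\xi_je_j+N)\ge x\}$. Then
\[
2\partial_kf(\xi)=\E\,g\Big(t+\sum_{j\ne k}q_{ij}\xi_je_j+N\Big),
\]
where $g(y)=\mathbb I\{G(y+q_{ik}e_k)\ge x\}-\mathbb I\{G(y-q_{ik}e_k)\ge x\}\ge0$. Changing $\xi$ translates the argument of $g$ by a vector $h$ with $\sum_j|h_j|/\sigma_j\le\lambda$. This changes its density by a factor of at most $\Lambda$. Hence $\Lambda\,\partial_kf(\xi)\ge\partial_kf(\xi')$ for any two vertices, and by averaging for any two points of $[-1,1]^K$. Apply Lemma~\ref{lem:deriv} to the pairs one at a time. Equality holds when every $w_{ik}=1$.

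(b) In Lemma~\ref{lem:couple}, $T_k-\overline T_k=-\sum_ic_{ik}\overline V_i$, where the coefficients $c_{ik}=q_{ik}R_{ik}(1-A_{ik})\in[0,2q_k^*]$ are independent of $\overline V$. The convex function $t\mapsto\E e^{-t\overline V_i}$ equals one at $t=0$ and at $t=\lambda$, so it is at most one on $[0,\lambda]$. Therefore
\[
\E\exp\{\lambda(T_k-\overline T_k)/(2q_k^*)\}\le1.
\]
Markov's inequality gives $P(T_k>\overline T_k+s_k)\le\beta/K$. Thus $\T\le\Tb+s$ coordinatewise with probability at least $1-\beta$, and the claim follows from the monotonicity of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noloss}]
Conditioning on the treatment signs gives
\begin{equation}\label{eq:pd}
\overline\Sigma\succeq\operatorname{diag}\Big\{(1-b_k^2)\sum_iq_{ik}^2\Big\},
\end{equation}
so $G$ is well defined. The coupling above gives $P_{\uu}\{G(\T)>c_I\}\le(\alpha-\beta)+\beta$. Now suppose $\overline\Sigma/I\to\Omega$ and $\max_kq_k^*=o(\sqrt I)$. Then $\beta\to0$, and eventually $s_k/\sqrt I\le2\beta\log(K/\beta)/\lambda\to0$. Lindeberg's theorem gives $I^{-1/2}(\Tb+s-\overline\mu)\overset d\to Z\sim N(0,\Omega)$. Hence $G(\Tb+s)\overset d\to G_\Omega(Z)$, and both $c_I$ and $c_\alpha(\overline\Sigma)$ converge to $c_\alpha(\Omega)$.
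\end{proof}

\subsection{Theorem~\ref{thm:dep}}

\begin{proof}
(a) The function $v$ is nondecreasing in $y$, so $H_j\ge0$ coordinatewise. Both $H_j$ and $W_{j-1}$ are functions of the pilot sample and of pairs $1,\dots,j-1$. By independence and \eqref{eq:mean}, $\E W_j\le\E W_{j-1}$. Since $|\widetilde X_{jk}|\le2\tau$, the indicator in the update keeps $W_j\ge0$. Markov's inequality gives $P(W_n\ge1-\epsilon)\le W_0/(1-\epsilon)=\alpha$.

(b) \emph{Step 1: the pilot estimate.} By the fourth moment bound, the probability that any score is clipped is $O(I\tau^{-4})=o(1)$. The same bound gives $\widetilde\Omega:=\E\widetilde X_1\widetilde X_1^T\to\Omega$ and $\widehat\Omega=\widetilde\Omega+O_P(I^{-1/4})$. Hence $\widehat c\to c_\alpha(\Omega)$ in probability. We may restrict attention to pilot samples for which the eigenvalues of $\widehat\Omega$ lie in a fixed compact subset of $(0,\infty)$.

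\emph{Step 2: the hedging error.} The function $v$ is a Gaussian convolution of an indicator. Its derivatives of order $r$ in $y$ are therefore $O(t^{-r/2})$, uniformly in $y$. Moreover, $\partial_tv=\frac12\operatorname{tr}(\widehat\Omega\nabla^2v)$, so $\partial_t^2v=O(t^{-2})$. Let $M_j=\nabla^2v(U_{j-1},t_j)$, which is $O(\epsilon^{-1})$ because $t_j\ge\epsilon$. Taylor's theorem gives
\begin{align*}
v(U_j,t_j)-v(U_{j-1},t_{j-1})
={}&H_j^T\widetilde X_j+\frac1{2n}\operatorname{tr}\{M_j(\widetilde X_j\widetilde X_j^T-\widetilde\Omega)\}
+\frac1{2n}\operatorname{tr}\{M_j(\widetilde\Omega-\widehat\Omega)\}\\
&+O\{(n\epsilon)^{-3/2}\|\widetilde X_j\|^3+(n\epsilon)^{-2}\}.
\end{align*}
Given the pilot sample, the second terms on the right are martingale differences. By Doob's inequality, their partial sums are uniformly $O_P(\epsilon^{-1}I^{-1/2})$. The third terms contribute $O_P(\epsilon^{-1}I^{-1/4})$ in total, and the remainders contribute $O_P(\epsilon^{-3/2}I^{-1/2}+\epsilon^{-2}I^{-1})$. Each of these is $o_P(\epsilon)$. Since $v(0,1+\epsilon)=\alpha(1-\epsilon)^2$, uniformly in $0\le j\le n$,
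\[
W_0+\sum_{i\le j}H_i^T\widetilde X_i=v(U_j,t_j)+\alpha\epsilon(1-\epsilon)+o_P(\epsilon).
\]
With probability tending to one, all these quantities exceed $\alpha\epsilon/2$. On the other hand, $2\tau\|H_j\|_1=O\{\tau(n\epsilon)^{-1/2}\}=O(I^{-7/60})=o(\epsilon)$. By induction on $j$, every indicator in the update then equals one. So, with probability tending to one,
\begin{equation}\label{eq:track}
v(U_n,\epsilon)\le W_n\le v(U_n,\epsilon)+\epsilon.
\end{equation}

\emph{Step 3: the decision.} By the Cauchy--Schwarz inequality,
\[
|G_{\widehat\Omega}(y+\sqrt\epsilon Z)-G_{\widehat\Omega}(y)|\le\sqrt\epsilon\,\|\widehat\Omega^{-1/2}Z\|.
\]
Fix $\gamma>0$ and suppose $|G_{\widehat\Omega}(U_n)-\widehat c|>\gamma$. Then $v(U_n,\epsilon)$ differs from $\mathbb I\{G_{\widehat\Omega}(U_n)>\widehat c\}$ by at most $P(\chi_K^2\ge\gamma^2/\epsilon)=o(\epsilon)$. When \eqref{eq:track} holds and $I$ is large, this indicator is therefore the decision of the hedged test.

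If $\sqrt I\,\E X_1\to h$, then $U_n=I^{-1/2}(\T-\overline\mu)+o_P(1)\overset d\to N(h,\Omega)$ by Lyapunov's theorem. The level set $\{G_\Omega=c_\alpha(\Omega)\}$ has Lebesgue measure zero by homogeneity. Letting $\gamma\downarrow0$ proves the first assertion. If $\sqrt I\,\kappa^T\E X_1\to\infty$, Chebyshev's inequality gives $G_{\widehat\Omega}(U_n)\to\infty$ in probability, which proves the second.

(c) Under $F_0$, the vector $X_i$ has conditional mean zero given the magnitudes, and $\overline\Sigma$ is the sum of the conditional means of $X_iX_i^T$. By the law of large numbers, $\overline\Sigma/I\to\Omega=\E X_1X_1^T$, which is positive definite by \eqref{eq:pd}. Part (b) applies with $\E X_1=0$. Together with \eqref{eq:fhz}, and the absence of an atom of $G_\Omega(Z)$ at $c_\alpha(\Omega)$, it shows that the event in question has probability tending to zero. Contiguity transfers this conclusion to the alternatives.
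\end{proof}

\subsection{Theorem~\ref{thm:design}}

\begin{proof}
Let $F^\circ$ be the average of the laws of $D$ and $-D$. Even functions have the same expectation under $F$ and $F^\circ$.

\emph{Attainment.} On each of $\R$ and $\R^K$, take a countable uniformly dense set of continuous compactly supported functions, and form their odd parts. These are dense among the odd functions in $L^1$ of every symmetric probability measure. Enumerate by $r=1,2,\dots$ the tuples $(g_0,g_1,\dots,g_K)$ of such functions, where $g_0$ is a function of $d\in\R^K$ and $g_k$ is a function of $d_k$. With $\theta_0=\ell$, define for the $r$th tuple
\[
a_r=\Big|\psi-\sum_{k=0}^Kg_k\Big|+\sum_{k=0}^K\theta_k|g_k|,\qquad
x_r=\sum_{k=0}^K(g_k-\theta_k|g_k|).
\]
The function $a_r$ is even, $x_r$ is bounded, and $\psi-a_r\le x_r$. Use the threshold
\[
c_I=\inf_r\Big\{\sum_ia_r(D_i)+\|x_r\|_\infty\sqrt{2I\log(2^r/\alpha)}\Big\}.
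\]
Rejection implies $\sum_ix_r(D_i)>\|x_r\|_\infty\sqrt{2I\log(2^r/\alpha)}$ for some $r$. Under $\mathcal M$, \eqref{eq:mean} and Hoeffding's inequality bound the probability of this by $\sum_r\alpha2^{-r}=\alpha$. By density, $\inf_r\E_Fa_r\le\mu_F^*(\psi)$. If $\mu_F^*(\psi)<\mu_{F,\kappa}$, choose $r$ with $\E_Fa_r<\mu_{F,\kappa}$. The law of large numbers then shows that the power tends to one.

\emph{Converse.} We construct a null law $Q$ with the same symmetrization as $F$ and with $\E_Q\psi=\mu_F^*(\psi)$. If $\ell=0$, take $Q=F^\circ$. Suppose $\ell>0$. The formula defining $\mu_F^*$ gives a seminorm on the odd functions in $L^1(F^\circ)$. It satisfies $\mu_F^*(f)\le\ell\,\E_F|f|$, and $\mu_F^*(g)\le\theta_k\E_F|g|$ when $g$ depends only on $d_k$. By the Hahn--Banach theorem, there is a linear functional $A$ with $|A|\le\mu_F^*$ and $A(\psi)=\mu_F^*(\psi)$. Extend $A$ to $L^1(F^\circ)$ by setting it to zero on even functions. The extension has norm at most $\ell$. Hence $A(f)=\int sf\,dF^\circ$ for an odd function $s$ with $|s|\le\ell$.

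Let $Y$ have density $1+s/\ell$ with respect to $F^\circ$, and let $V$ be an independent sign with mean $\ell$. For bounded odd $g$,
\[
|\E g(Y_k)|=|A(g)|/\ell\le b_k\E|g(Y_k)|.
\]
So i.i.d.\ copies of $VY$ have a law in $\mathcal M$. The law $Q$ of $VY$ has density $1+s$ with respect to $F^\circ$, and thus has both required properties.

The threshold $c_I$ of any threshold test has the same distribution under $F^I$ and $Q^I$. If $\mu_{F,\kappa}<y<\mu_F^*(\psi)$, then
\begin{align*}
F^I(\kappa^T\T>c_I)&\le F^I(\kappa^T\T>yI)+Q^I(c_I<yI)\\
&\le F^I(\kappa^T\T>yI)+Q^I(\kappa^T\T<yI)+Q^I(\kappa^T\T>c_I).
\end{align*}
The first two terms tend to zero by the law of large numbers, and the last is at most $\alpha$.
\end{proof}

\end{document}
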